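\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Large deviation principle for slow-fast rough differential equations in all scaling regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a slow-fast rough differential equation. The slow component is driven by a fractional Brownian motion with Hurst parameter $H\in(1/4,1)$ and intensity $\sqrt\eps$, and the fast component is a diffusion on the time scale $\delta$. The known large deviation principles for this system assume $\delta=o(\eps)$. We prove a large deviation principle in H\"older norm for every limit of $\delta/\eps$ in $[0,\infty]$. In the critical regime the rate function couples the Cameron--Martin norm with a cost of Donsker--Varadhan type. Outside the regime $\delta=o(\eps)$ we impose a structural condition on the fast noise, which admits degenerate noise and non-monotone drifts. An example shows that the usual dissipativity assumptions alone do not suffice there. The proof freezes the rough path and steers the fast component along stationary controlled diffusions.

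\vskip 0.08in
\noindent{\bf AMS Math Classification.} 60F10, 60G22, 60H10, 60L20.
\end{abstract}
\end{frontmatter}

\section{Introduction}

We study small noise asymptotics on $[0,T]$ for the slow-fast rough differential equation (RDE)
\begin{equation}\label{sys}
\left\{\begin{aligned}
X^{\eps,\delta}_t&=x_0+\int_0^tf_1(X^{\eps,\delta}_s,Y^{\eps,\delta}_s)\,ds+\sqrt\eps\int_0^t\sigma_1(X^{\eps,\delta}_s)\,dB^H_s,\\
Y^{\eps,\delta}_t&=y_0+\frac1\delta\int_0^tf_2(X^{\eps,\delta}_s,Y^{\eps,\delta}_s)\,ds+\frac1{\sqrt\delta}\int_0^t\sigma_2(X^{\eps,\delta}_s,Y^{\eps,\delta}_s)\,dw_s.
\end{aligned}\right.
\end{equation}
Here $B^H$ is the geometric rough path (RP) above a $d$-dimensional fractional Brownian motion (FBM) $b^H$ with $H\in(1/4,1)$. The process $w$ is an independent $e$-dimensional Brownian motion, and the last integral is an It\^o integral. The slow component $X^{\eps,\delta}$ takes values in $\R^m$, the fast component $Y^{\eps,\delta}$ takes values in $\R^n$, and $\delta=\delta(\eps)\to0$ as $\eps\to0$.

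For $H\ne1/2$ the FBM is neither a Markov process nor a semimartingale. RP theory \cite{FH,FV} gives the slow equation a pathwise meaning and makes its solution continuous in the driver. In this setting the averaging principle \cite{PIX,Ina} replaces $f_1$, as $\delta\to0$, by
\[
\bar f_1(x)=\int f_1(x,y)\,\mu_x(dy),
\]
where $\mu_x$ is the invariant measure of the fast equation with $x$ frozen. A large deviation principle (LDP) measures how unlikely other trajectories are. A family $X^\eps$ satisfies the LDP with speed $1/r$, $r=r(\eps)\to0$, and good rate function $I$ if $I$ has compact sublevel sets and
\begin{itemize}
\item $\limsup_{\eps\to0}r\log\Pb(X^\eps\in F)\le-\inf_FI$ for closed sets $F$,
\item $\liminf_{\eps\to0}r\log\Pb(X^\eps\in O)\ge-\inf_OI$ for open sets $O$.
\end{itemize}

Yang and Xu proved the LDP for \eqref{sys} when $H\in(1/3,1/2)$ \cite{YX}, and later when $H\in(1/4,1/3)$ \cite{YX3}. The case $H>1/2$ was treated by Inahama, Xu and Yang \cite{IXY} and by Gailus and Gasteratos \cite{GG}, who allow some dependence of $\sigma_1$ on the fast variable. W.~Xu \cite{WX} recently obtained a uniform LDP for $H>1/2$ with time-dependent coefficients. All these results assume $\delta=o(\eps)$. Under that condition the fast component stays in equilibrium at the exponential scale $1/\eps$, and it enters the rate function only through $\bar f_1$.

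When the slow noise is Brownian or absent, deviations of the fast component are a classical subject \cite{Fre,Lip,Ver,FK}. The three regimes of $\delta/\eps$ are studied for periodic coefficients in \cite{DS,Spi}. The result closest to our critical regime is due to Puhalskii \cite{Puh}, who treats two fully coupled It\^o equations with $\delta=\eps$. He allows correlated noises and a slow diffusion coefficient that depends on the fast variable, which we do not. He requires a uniformly elliptic fast noise, and a slow noise that is either zero or nondegenerate. These works rely on the Markov or martingale structure of the slow equation.

We remove the condition $\delta=o(\eps)$. Let $\delta/\eps\to\gamma$. For $0<\gamma<\infty$, Theorem \ref{main} gives the LDP with rate function
\[
I_\gamma(\xi)=\inf\Big\{\frac12\|u\|_{\cH}^2+\frac1\gamma\int_0^T\ell(\xi_t,\dot a_t)\,dt\ :\ d\xi=da+\sigma_1(\xi)\,du,\ \xi_0=x_0\Big\}.
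\]
Here $\cH$ is the Cameron--Martin space of $b^H$, and $\ell(x,p)$ is the cost per unit time of forcing the frozen fast process to produce the mean velocity $p$. For $\gamma=\infty$ we obtain an LDP with speed $1/\delta$ and, for elliptic fast noise, a second one with speed $1/\eps$. For $\gamma=0$ we recover the theorem of \cite{YX}, for all $H\in(1/4,1)$ and under weaker assumptions on the fast equation. To our knowledge the cases $\gamma>0$ are new for every $H\neq1/2$. They need a condition on the structure of $\sigma_2$, and Theorem \ref{counter} shows that under the assumptions of \cite{YX} alone there may be no LDP at all.

The difficulty for $\gamma>0$ is that a control acting on $w$ no longer vanishes in the limit. It changes the equilibrium of the fast equation and can destroy its contractivity. We first freeze the RP, as in the theory of rough SDEs \cite{FHL}. The fast equation then becomes a path-dependent It\^o equation. For the upper bound we use controlled occupation measures, following \cite{DS,Spi,BDG}. For the lower bound we realize optimal stationary measures by independent diffusions on short time blocks, and we make the true fast process follow them. The feedback used for this is modelled on asymptotic coupling \cite{HMS}. No ergodicity of the controlled equation and no continuity of $\ell$ is needed. Finally we integrate over the RP by a mixture argument of the type found in \cite{Cha}.

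Section 2 collects notation and preliminaries. Section 3 contains the assumptions and the results, and Section 4 the estimates. Theorems \ref{main} and \ref{counter} are proved in Sections 5 and 6. The letter $C$ denotes constants that may change from line to line.

\section{Notations and Preliminaries}

\noindent\textbf{Notations.} Put $N=\lfloor1/H\rfloor$ and fix $\alpha\in(1/(N+1),H)$.
\begin{itemize}
\item $\mathcal C^\beta$ is the space of $\beta$-H\"older paths $[0,T]\to\R^m$, with norm $|\xi_0|+\|\xi\|_\beta$. We write $\xi_{s,t}=\xi_t-\xi_s$. Matrices carry the Hilbert--Schmidt norm, and $*$ denotes transposition.
\item $G\Omega_\alpha(\R^d)$ is the Polish space of geometric RPs $\bz=(1,\bz^1,\dots,\bz^N)$. It is the closure of the step-$N$ signatures of smooth paths for the distance
\[
\rho_\alpha(\bz,\tilde\bz)=\sum_{i=1}^N\sup_{s<t}\frac{|\bz^i_{s,t}-\tilde\bz^i_{s,t}|}{(t-s)^{i\alpha}}.
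\]
\item $\cZ=\R^m\times\R^n\times G\Omega_\alpha(\R^d)$ is the space of data $\zeta=(x_0,y_0,\bz)$.
\item $\cA$ is the set of $L$-Lipschitz paths $a:[0,T]\to\R^m$ with $a_0=0$, where $L$ is the constant in (A2) below. It is compact in the uniform norm.
\end{itemize}

\subsection{Mixed fractional Brownian motion}

We recall three known results. The first concerns $b^H$ and the other two concern $w$. Every $u\in\cH$ has finite $q$-variation for some $q<2$, so Young integration gives it a canonical lift $\mathbf u$. Let $\eps B^H$ be the RP whose $i$-th level is $\eps^{i/2}B^{H,i}$.

\begin{prop}[{\cite{MS}, \cite[Section 15.7]{FV}}]\label{schilder}
The family $\eps B^H$ satisfies the LDP in $G\Omega_\alpha(\R^d)$ with speed $1/\eps$. The good rate function equals $\frac12\|u\|_{\cH}^2$ at $\mathbf u$ for $u\in\cH$, and it is infinite elsewhere.
\end{prop}

For $H>1/2$ this is Schilder's theorem for Gaussian measures.

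Let $w$ be a Brownian motion on any filtered probability space satisfying the usual conditions. A \emph{control} is a progressively measurable $\R^e$-valued process $v$ with $\E\int_0^T|v_t|^2dt<\infty$.

\begin{prop}[{\cite{BoD}, \cite[Theorem 8.3]{BD}}]\label{var}
For bounded Borel $F$,
\[
-\log\E e^{-F(w)}=\inf_v\E\Big[F\Big(w+\int_0^\cdot v_t\,dt\Big)+\frac12\int_0^T|v_t|^2dt\Big].
\]
The infimum may be taken over all controls, or over those for which $\int_0^T|v_t|^2dt$ is bounded.
\end{prop}

The next statement is the stationary case of the superposition principle \cite[Theorem 1.1]{BRS}, combined with \cite[Proposition 5.4.6]{KS}.

\begin{prop}\label{super}
Let $b$ and $\sigma$ be Borel functions on $\R^n$, with $\sigma$ bounded. Let $\mu$ be a probability measure such that $b\in L^1_{\rm loc}(\mu)$, $\int(1+|y|)^{-2}|\langle b(y),y\rangle|\,d\mu<\infty$, and
\[
\int\Big(\langle b,\nabla\phi\rangle+\frac12{\rm tr}(\sigma\sigma^*\nabla^2\phi)\Big)d\mu=0,\qquad\phi\in C_c^\infty(\R^n).
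\]
Then, on any bounded time interval, $dY=b(Y)dt+\sigma(Y)dw$ has a weak solution such that $Y_t$ has law $\mu$ for every $t$.
\end{prop}

\subsection{Rough path}

We use Lyons' continuity theorem in the following form.

\begin{prop}[{\cite[Theorems 10.14 and 10.26]{FV}}]\label{lyons}
Let $V\in C_b^{N+1}$, and let $\omega$ be a continuous superadditive function on $\{0\le r\le s\le t\}$ that vanishes on the diagonal. Suppose two geometric RPs satisfy, for $1\le i\le N$,
\[
|\bZ^i_{r,s}|\vee|\tilde\bZ^i_{r,s}|\le\omega(r,s)^{i\alpha},\qquad|\bZ^i_{r,s}-\tilde\bZ^i_{r,s}|\le\eta\,\omega(r,s)^{i\alpha}.
\]
Then $d\xi=V(\xi)d\bZ$ and $d\tilde\xi=V(\tilde\xi)d\tilde\bZ$ have unique solutions, and
\[
|\xi_{r,s}|\le C\omega(r,s)^\alpha,\qquad|\xi_{r,s}-\tilde\xi_{r,s}|\le C(\eta+|\xi_0-\tilde\xi_0|)\,\omega(r,s)^\alpha.
\]
The constant depends only on $\alpha$, $V$ and an upper bound for $\omega(0,t)$.
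\end{prop}

For $a\in\cA$ and $\bz\in G\Omega_\alpha(\R^d)$ define, in the step-$N$ tensor algebra over $\R^d\oplus\R^m$,
\begin{equation}\label{pair}
\bZ_{s,t}=\bz_{s,t}+\sum_{k=1}^N\int_{s<r_1<\dots<r_k<t}\bz_{s,r_1}\otimes\dot a_{r_1}\otimes\bz_{r_1,r_2}\otimes\dots\otimes\dot a_{r_k}\otimes\bz_{r_k,t}\,dr.
\end{equation}
This is the Young pairing of \cite[Section 9.4]{FV}. For smooth paths it is the signature of $(z,a)$, as one sees by sorting the iterated integrals according to the positions of $da$. Let $\sigma_1\in C_b^{N+1}$. We write $\Phi(a,\zeta)$ for the solution of
\[
d\xi=\sigma_1(\xi)\,d\bz+da,\qquad\xi_0=x_0,
\]
that is, of the RDE driven by $\bZ$ with vector fields $(\sigma_1,{\rm Id})$.

\begin{lem}\label{Phi}
The path $\bZ$ is a geometric RP, and $\Phi:\cA\times\cZ\to\mathcal C^\alpha$ is continuous. For $\zeta$ in a bounded set, $\Phi(a,\zeta)$ is bounded in $\mathcal C^\alpha$ uniformly in $a$, and
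\begin{equation}\label{lip}
\sup_{s\le t}|\Phi_s(a,\zeta)-\Phi_s(\tilde a,\zeta)|\le C\int_0^t|\dot a_s-\dot{\tilde a}_s|\,ds.
\end{equation}
\end{lem}

\begin{proof}
The level-$i$ part of the sum in \eqref{pair} is bounded by $C(t-s)^{1+(i-1)\alpha}$. Let $(a^j,\bz_j)\to(a,\bz)$. Then $\dot a^j\to\dot a$ weakly-$*$ in $L^\infty$, and the same holds for their tensor powers on $[0,T]^k$. Hence the integrals in \eqref{pair} converge for each $(s,t)$. They are equicontinuous in $(s,t)$, so they converge uniformly. Since $1+(i-1)\alpha>i\alpha$, interpolation gives convergence in $\rho_\alpha$. Smooth pairs are dense, so $\bZ$ is geometric. Proposition \ref{lyons} with $\omega(r,s)=C(s-r)$ now gives the continuity and the boundedness of $\Phi$.

Let $\eta$ be the integral on the right of \eqref{lip}. If $\eta=0$, the two lifts agree on $[0,t]$. Otherwise put
\[
\omega(r,s)=C(s-r)+\eta^{-1}\int_r^s|\dot a-\dot{\tilde a}|.
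\]
Then $\omega(0,t)\le CT+1$. Replacing one factor at a time in \eqref{pair}, we get
\[
|\bZ^i_{r,s}-\tilde\bZ^i_{r,s}|\le C(s-r)^{(i-1)\alpha}\int_r^s|\dot a-\dot{\tilde a}|\le C\eta\,\omega(r,s)^{i\alpha}.
\]
Proposition \ref{lyons} yields \eqref{lip}.
\end{proof}

\section{Assumptions and Statement of the Main Results}

The following conditions are assumed throughout, with constants $L,\lambda>0$.
\begin{itemize}
\item[\textbf{A1}.] $\sigma_1\in C_b^{N+1}$.
\item[\textbf{A2}.] $f_1$ and $\sigma_2$ are $L$-Lipschitz, $f_2$ is locally Lipschitz, $|f_1|\le L$, and $|\sigma_2(x,y)|\le L(1+|x|)$.
\item[\textbf{A3}.] $\mathcal V(x,y):=L(1+|x|^2)-\langle y,f_2(x,y)\rangle\ge\lambda|y|^2$.
\end{itemize}
For $x\in\R^m$ and $v\in\R^e$, the controlled generator is
\[
\cL^v_x\phi(y)=\langle f_2(x,y)+\sigma_2(x,y)v,\nabla\phi(y)\rangle+\tfrac12{\rm tr}\big(\sigma_2\sigma_2^*(x,y)\nabla^2\phi(y)\big).
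\]
By (A2), (A3) and Young's inequality,
\begin{equation}\label{lyap}
\cL_x^v|y|^2\le-\mathcal V(x,y)+C_R(1+|v|^2)\qquad\text{for }|x|\le R.
\end{equation}

We now make \eqref{sys} precise. Given $\zeta\in\cZ$ and a control $v$, consider
\begin{equation}\label{ctrl}
\left\{\begin{aligned}
X&=\Phi(A,\zeta),\qquad A_t=\int_0^tf_1(X_s,Y_s)\,ds,\\
dY_t&=\delta^{-1}\big[f_2(X_t,Y_t)+\sigma_2(X_t,Y_t)v_t\big]dt+\delta^{-1/2}\sigma_2(X_t,Y_t)\,dw_t,\qquad Y_0=y_0.
\end{aligned}\right.
\end{equation}
By \eqref{lip} and Picard iteration, the first line determines $X=\Psi(Y,\zeta)$ for every continuous path $Y$. By Gronwall's inequality,
\[
\sup_{s\le t}|\Psi_s(Y,\zeta)-\Psi_s(\tilde Y,\zeta)|\le C\int_0^t|Y_s-\tilde Y_s|\,ds.
\]
So the second line is an It\^o equation with non-anticipating, locally Lipschitz coefficients. It has a unique strong solution up to explosion \cite[Chapter V]{Pro}. Lemma \ref{Phi} bounds $X$ by a constant, and then \eqref{lyap} excludes explosion.

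We write $A^{\delta,\zeta,v}$ for the resulting process $A$, and $A^{\delta,\zeta}$ when $v=0$. The latter can be chosen as a Borel function of $(\zeta,w)$. The solution of \eqref{sys} is the solution of \eqref{ctrl} with $v=0$ and $\zeta=\zeta^\eps:=(x_0,y_0,\eps B^H)$.

This agrees with the solution used in \cite{YX}. There the fast component solves the It\^o equation and the slow component solves a controlled RDE with drift \cite[Section 3]{YX}. The mixed terms in \eqref{pair} are $O((t-s)^{1+\alpha})$, so that RDE has the same local expansion, and hence the same solution, as the one defining $\Phi$.

Proposition \ref{var}, applied with the shift $\delta^{-1/2}\int_0^\cdot v$, gives for $F\in C(\cA)$
\begin{equation}\label{rep}
-\delta\log\E e^{-F(A^{\delta,\zeta})/\delta}=\inf_v\E\Big[F(A^{\delta,\zeta,v})+\frac12\int_0^T|v_t|^2dt\Big].
\end{equation}
Indeed, for controls of bounded energy, Girsanov's theorem identifies the shifted solution with that of \eqref{ctrl}. A general control is stopped when its energy reaches a level that then tends to infinity. The left side does not depend on the filtered probability space.

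We use one further condition when $\delta=o(\eps)$, and a different one in the other regimes.
\begin{itemize}
\item[\textbf{A4}.] For each $x$, the frozen equation $dY^x=f_2(x,Y^x)dt+\sigma_2(x,Y^x)dw$ has a unique invariant probability measure $\mu_x$, and $\bar f_1$ is locally Lipschitz.
\item[\textbf{A5}.] $f_2$ is Lipschitz in $x$, uniformly in $y$. We have $\sigma_2(x,y)=G(x)S(x,y)$ for Lipschitz matrix functions $G$ and $S$ with $|S(x,y)|\le L(1+|x|)$ and $SS^*\ge\lambda\,{\rm Id}$. For some $K\ge0$ and all $x,y,y'$,
\begin{multline}\label{mono}
2\langle y-y',f_2(x,y)-f_2(x,y')\rangle+|\sigma_2(x,y)-\sigma_2(x,y')|^2\\
\le-\lambda|y-y'|^2+K|G(x)^*(y-y')|^2.
\end{multline}
\end{itemize}
By the \emph{monotone case} we mean that $f_2$ is globally Lipschitz and \eqref{mono} holds with $K=0$, with no factorization of $\sigma_2$ assumed. Together with (A1)--(A3), this is the hypothesis of \cite{YX}. It implies (A4), because two frozen solutions driven by the same noise satisfy
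\[
\E|Y^x_t-Y^{x'}_t|^2\le e^{-\lambda t/2}\,\E|Y^x_0-Y^{x'}_0|^2+C|x-x'|^2.
\]

\begin{rem}\rm
Condition (A5) asks for contraction only in the directions that the noise does not reach. It holds in each of the following situations, where $g$ is bounded and Lipschitz.
\begin{enumerate}[(a)]
\item The noise is elliptic, $\sigma_2\sigma_2^*\ge\lambda\,{\rm Id}$, and $f_2$ is Lipschitz in $x$ and one-sided Lipschitz in $y$. Take $G={\rm Id}$ and $K$ large. An example is $f_2=y-|y|^2y+g(x,y)$.
\item We are in the monotone case and $\sigma_2=\sigma_2(x)$ has arbitrary, possibly varying, rank. Take $G=\sigma_2$ and $S={\rm Id}$.
\item The fast equation is of Langevin type: $y=(y_1,y_2)$, $f_2=(y_2-y_1,\,-y_1-y_2+g(x,y))$, and a bounded Lipschitz elliptic noise $S(x,y_2)\,dw$ acts on $y_2$ only. Take $G=(0,{\rm Id})^*$.
\end{enumerate}
\end{rem}

Next we define the rate functions. For a measure $\pi$ put $c(\pi)=\frac12\int|v|^2d\pi$. Let $\cM_x$ be the set of probability measures $\pi(dy,dv)$ on $\R^n\times\R^e$ with $c(\pi)<\infty$ and $\int\cL^v_x\phi(y)\,d\pi=0$ for all $\phi\in C_c^\infty(\R^n)$. With $\inf\emptyset=\infty$, set
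\[
\ell(x,p)=\inf\Big\{c(\pi):\pi\in\cM_x,\ \int f_1(x,y)\,d\pi=p\Big\},\qquad\mathcal K(x)=\overline{\rm conv}\,f_1(x,\R^n).
\]
For $\xi\in\mathcal C^\beta$, let $\mathcal S(\xi)$ be the set of pairs $(a,u)\in\cA\times\cH$ for which $\xi=\Phi(a,(x_0,y_0,\mathbf u))$. This means that $\xi$ solves the Young skeleton equation
\[
\xi_t=x_0+a_t+\int_0^t\sigma_1(\xi_s)\,du_s.
\]
Define
\begin{align*}
I_0(\xi)&=\inf\big\{\tfrac12\|u\|_{\cH}^2:(a,u)\in\mathcal S(\xi),\ \dot a_t=\bar f_1(\xi_t)\text{ a.e.}\big\},\\
I_\gamma(\xi)&=\inf\Big\{\tfrac12\|u\|_{\cH}^2+\frac1\gamma\int_0^T\ell(\xi_t,\dot a_t)\,dt:(a,u)\in\mathcal S(\xi)\Big\},\qquad0<\gamma<\infty,\\
I_\infty(\xi)&=\inf\big\{\tfrac12\|u\|_{\cH}^2:(a,u)\in\mathcal S(\xi),\ \dot a_t\in\mathcal K(\xi_t)\text{ a.e.}\big\}.
\end{align*}
Finally, let $\hat I(\xi)=\int_0^T\ell(\xi_t,\dot\xi_t)\,dt$ if $\xi-x_0\in\cA$, and $\hat I(\xi)=\infty$ otherwise.

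\begin{thm}\label{main}
Let $H\in(1/4,1)$ and $0<\beta<H$, and assume (A1)--(A3). Let $\eps,\delta\to0$ with $\delta/\eps\to\gamma\in[0,\infty]$. Then $X^{\eps,\delta}$ satisfies the LDP in $\mathcal C^\beta$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\gamma=0$ and (A4) holds. The speed is $1/\eps$ and the good rate function is $I_0$.
\item $0<\gamma<\infty$ and (A5) holds. The speed is $1/\eps$ and the good rate function is $I_\gamma$.
\item $\gamma=\infty$ and (A5) holds. The speed is $1/\delta$ and the good rate function is $\hat I$.
\item $\gamma=\infty$ and (A5) holds with $G={\rm Id}$. The speed is $1/\eps$ and the good rate function is $I_\infty$.
\end{enumerate}
The same is true if the initial point depends on $\eps$ and converges to $(x_0,y_0)$.
\end{thm}

Part (i) contains the main theorem of \cite{YX}. In (ii) and (iii), condition (A5) cannot be replaced by the assumptions of that paper.

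\begin{thm}\label{counter}
There are smooth coefficients with bounded derivatives, satisfying (A1)--(A3) and belonging to the monotone case, and an initial point, with the following property. For every $\gamma\in(0,\infty)$ and $\delta=\gamma\eps$, the family $X^{\eps,\delta}$ satisfies no LDP in $\mathcal C^\beta$ with speed $1/\eps$.
\end{thm}

\begin{rem}\rm
Under (A5), $\ell(x,\cdot)$ is the Legendre transform of
\[
\Lambda(x,\theta)=\lim_{t\to\infty}\frac1t\log\E\exp\int_0^t\langle\theta,f_1(x,Y^x_s)\rangle\,ds.
\]
To see this, apply \eqref{quenched} below to the coefficients frozen at $x$, with $F(a)=-\langle\theta,a_T\rangle$. This gives $\Lambda(x,\theta)=\sup_p\{\langle\theta,p\rangle-\ell(x,p)\}$. The function $\ell(x,\cdot)$ is convex and lower semicontinuous by Lemma \ref{stat}, so the transform can be inverted.
\end{rem}

\begin{rem}\rm
The condition $\delta=o(\eps)$ is sharp for the rate function $I_0$. In dimension one take $\sigma_1=\sigma_2=1$, $f_1=\sin y$, $f_2=-y$ and $x_0=0$. Then $\ell$ does not depend on $x$, and for $0<\gamma<\infty$
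\[
\sup_\xi\{\theta\xi_T-I_\gamma(\xi)\}=\tfrac12\theta^2T^{2H}+T\sup_p\{\theta p-\ell(p)/\gamma\}.
\]
For $I_0$ the last term is absent. The constant control $v=1$ shows that $\ell(e^{-1/4}\sin1)\le1/2$, so the last term is positive for large $\theta$. Thus $I_\gamma\ne I_0$. Also $I_\infty\le I_\gamma$, so $I_\infty\ne I_0$. Passing to subsequences, we see that this system satisfies the LDP with speed $1/\eps$ and rate function $I_0$ if and only if $\delta=o(\eps)$.
\end{rem}

\section{Prior estimates}

In this section $\zeta$ is deterministic, and
\[
J(a,\zeta)=\int_0^T\ell(\Phi_t(a,\zeta),\dot a_t)\,dt.
\]

\begin{lem}\label{stat}
\begin{enumerate}[(i)]
\item If $|x|\le R$ and $\pi\in\cM_x$, then $\int(|y|^2+|\langle y,f_2(x,y)\rangle|)\,d\pi\le C_R(1+c(\pi))$.
\item The function $\ell$ is lower semicontinuous, and convex in $p$. On $\{\ell<\infty\}$ the infimum defining $\ell(x,p)$ is attained at a measure that can be chosen as a Borel function of $(x,p)$.
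\item Let $\pi\in\cM_x$ have first marginal $\mu$, and put $\bar v(y)=\int v\,\pi(dv\,|\,y)$. For all $\delta,h>0$, the equation
\begin{equation}\label{ref}
d\bar Y=\delta^{-1}\big[f_2(x,\bar Y)+\sigma_2(x,\bar Y)\bar v(\bar Y)\big]dt+\delta^{-1/2}\sigma_2(x,\bar Y)\,dw
\end{equation}
has a weak solution on $[0,h]$ whose law is $\mu$ at every time.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a smooth concave function $\psi$ with $\psi(s)=s$ on $[0,1]$ and $\psi$ constant on $[2,\infty)$. Up to an additive constant, $\phi(y)=r\psi(|y|^2/r)$ belongs to $C_c^\infty$. By concavity, $\cL^v_x\phi\le\psi'(|y|^2/r)\,\cL_x^v|y|^2$. Hence \eqref{lyap} gives
\[
\int\psi'(|y|^2/r)\,\mathcal V(x,y)\,d\pi\le C_R(1+2c(\pi)).
\]
Let $r\to\infty$ and use (A3).

(ii) Convexity holds because $\cM_x$ is convex and $c$ is linear. The function $\cL^v_x\phi(y)$ is continuous, and it is bounded by $C(1+|v|)$ for $|x|\le R$. Together with (i), this shows that $\{(x,\pi):|x|\le R,\ \pi\in\cM_x,\ c(\pi)\le R\}$ is compact for the weak topology. Lower semicontinuity and attainment follow. The set of triples $(x,p,\pi)$ with $\pi$ a minimizer is Borel and has compact sections. It therefore has a Borel selector \cite[Theorem 18.18]{Kec}.

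(iii) The generator is affine in $v$, so $\int\cL_x^{\bar v(y)}\phi(y)\,d\mu=0$ for $\phi\in C_c^\infty$. Also $\bar v\in L^2(\mu)$. By (i), Proposition \ref{super} applies.
\end{proof}

Fix a countable family $\{\phi_i\}\subset C_c^\infty(\R^n)$ such that every $\phi\in C_c^\infty$ is a $C^2$-limit of members supported in a common ball.

\begin{lem}\label{closure}
Let $(a^j,\zeta_j)\to(a,\zeta)$ and $\xi^j=\Phi(a^j,\zeta_j)$. Let $\Pi_j(ds,dy,dv)$ be measures on $[0,T]\times\R^n\times\R^e$ whose first marginal is Lebesgue measure, with $\sup_j\int(|y|^2+|v|^2)\,d\Pi_j<\infty$. Suppose that, for all $t$ and $i$,
\[
a^j_t=\int_{\{s\le t\}}f_1(\xi^j_s,y)\,d\Pi_j,\qquad\lim_{j\to\infty}\int_{\{s\le t\}}\cL^v_{\xi^j_s}\phi_i(y)\,d\Pi_j=0.
\]
Then $J(a,\zeta)\le\liminf_jc(\Pi_j)$. In particular, $J$ is lower semicontinuous on $\cA\times\cZ$.
\end{lem}

\begin{proof}
Pass to a subsequence along which the lower limit is attained and $\Pi_j\to\Pi$ weakly. By Lemma \ref{Phi}, $\xi^j\to\xi=\Phi(a,\zeta)$ uniformly. The integrands are continuous, Lipschitz in $x$ with constant $C(1+|v|)$, and uniformly integrable. Also $\Pi(\{s=t\})=0$. Therefore
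\[
a_t=\int_{\{s\le t\}}f_1(\xi_s,y)\,d\Pi,\qquad\int_{\{s\le t\}}\cL^v_{\xi_s}\phi_i(y)\,d\Pi=0.
\]
Write $\Pi=dt\,\pi_t$ and differentiate in $t$. For almost every $t$ we obtain $\pi_t\in\cM_{\xi_t}$ and $\dot a_t=\int f_1(\xi_t,y)\,d\pi_t$. Hence $J(a,\zeta)\le c(\Pi)\le\liminf_jc(\Pi_j)$.

For the last assertion, suppose $J(a^j,\zeta_j)$ is bounded. Take $\Pi_j=dt\,\pi^j_t$, where $\pi^j_t$ is the selected minimizer for $(\xi^j_t,\dot a^j_t)$. Lemma \ref{stat}(i) provides the moment bound.
\end{proof}

The next lemma is the main estimate. In its statement and proof, $o(1)$ denotes a deterministic quantity with $\lim_{h\to0}\limsup_{j\to\infty}|o(1)|=0$.

\begin{lem}\label{track}
Assume (A5). Let $\delta_j\to0$, $\zeta_j\to\zeta$ and $J(a,\zeta)<\infty$. For each $j$ and each $h=T/M$, $M\in\mathbb N$, there are a filtered probability space, a Brownian motion and a control $v$ such that
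\[
\E\|A^{\delta_j,\zeta_j,v}-a\|_\infty=o(1),\qquad\frac12\E\int_0^T|v_t|^2dt\le J(a,\zeta)+o(1).
\]
\end{lem}

\begin{proof}
Write $\delta=\delta_j$ and $\xi=\Phi(a,\zeta)$. By Lemma \ref{Phi}, all slow paths below lie in one bounded subset of $\mathcal C^\alpha$. Constants $C$ depend on neither $j$ nor $h$. Constants $C_h$ do not depend on $j$.

\emph{Sampling.} Let $\pi_t$ be the selected minimizer for $(\xi_t,\dot a_t)$, which is defined for almost every $t$. By de la Vall\'ee Poussin's theorem, there is an increasing convex function $\Theta\ge0$ with $\Theta(r)/r\to\infty$ such that $\vartheta_t=\int\Theta(|v|^2)\,d\pi_t$ is integrable on $[0,T]$. Thus $g_t=(\dot a_t,c(\pi_t),\vartheta_t)$ belongs to $L^1$.

Put $t_k=kh$ and $T_k=[t_k,t_{k+1})$ for $0\le k<M$. Choose $s_k\in T_k$, outside the exceptional null set, such that
\[
\int_{T_k}|g_t-g_{s_k}|\,dt\le\frac1h\int_{T_k}\int_{T_k}|g_t-g_s|\,dt\,ds.
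\]
Let $s(t)=s_k$ on $T_k$. Translations are continuous in $L^1$, so $g_{s(\cdot)}\to g$ in $L^1$ as $h\to0$. Set $\bar x_t=\xi_{s(t)}$ and $c_t=c(\pi_{s(t)})$. Then $\int_0^Tc_t\,dt\to J(a,\zeta)$, and $\int_0^T\vartheta_{s(t)}dt$ stays bounded.

\emph{The reference process.} For each $k$, take the solution of \eqref{ref} associated with $(\xi_{s_k},\pi_{s_k})$, and run it on $T_k$. We work on the product of these $M$ probability spaces, with the filtration that reveals the $k$-th factor during $T_k$. Concatenating the Brownian increments gives a Brownian motion $w$. We obtain adapted processes $\bar Y$ and $\bar v$ whose pieces on different blocks are independent. The process $\bar Y$ is continuous except for jumps at the times $t_k$. By Jensen's inequality and Lemma \ref{stat}(i),
\begin{equation}\label{marg}
\begin{gathered}
\E f_1(\bar x_t,\bar Y_t)=\dot a_{s(t)},\qquad\E|\bar Y_t|^2\le C(1+c_t),\\
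\E|\bar v_t|^2\le2c_t,\qquad\E\Theta(|\bar v_t|^2)\le\vartheta_{s(t)}.
\end{gathered}
\end{equation}
Let $\bar A_t=\int_0^tf_1(\bar x_s,\bar Y_s)\,ds$. Its block increments are independent and bounded by $Lh$. Doob's inequality gives $\E\max_k|\bar A_{t_k}-\E\bar A_{t_k}|^2\le4L^2Th$. Hence
\[
\E\|\bar A-a\|_\infty\le C\sqrt h+\|\dot a_{s(\cdot)}-\dot a\|_{L^1}=o(1).
\]
By the continuity and boundedness of $\Phi$,
\begin{equation}\label{refclose}
\E\|\Phi(\bar A,\zeta_j)-\xi\|_\infty^2=o(1).
\end{equation}

\emph{The control.} Let $S^+=S^*(SS^*)^{-1}$, which is bounded. With $D=Y-\bar Y$, we use in \eqref{ctrl} the feedback
\begin{equation}\label{feedback}
v=\bar v+S^+(X,Y)\Big[\big(S(\bar x,\bar Y)-S(X,Y)\big)\bar v-\frac K2G(X)^*D\Big].
\end{equation}
It is chosen so that
\[
\sigma_2(X,Y)v=G(X)S(\bar x,\bar Y)\bar v-\frac K2G(X)G(X)^*D.
\]
The resulting equation for $Y$, with $X=\Psi(Y,\zeta_j)$, again has locally Lipschitz coefficients. So it has a unique solution up to explosion. Inside a block,
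\begin{multline*}
dD=\frac1\delta\Big[f_2(X,Y)-f_2(\bar x,\bar Y)+\big(G(X)-G(\bar x)\big)S(\bar x,\bar Y)\bar v-\frac K2G(X)G(X)^*D\Big]dt\\
+\frac1{\sqrt\delta}\big[\sigma_2(X,Y)-\sigma_2(\bar x,\bar Y)\big]dw.
\end{multline*}
Apply It\^o's formula to $|D|^2$, and use \eqref{mono} at the point $X$. The feedback cancels the term $K|G(X)^*D|^2$. The remaining errors are at most $C|D||X-\bar x|(1+|\bar v|)+C|X-\bar x|^2$. Therefore
\begin{equation}\label{ito}
\delta\,d|D|^2\le\Big[-\frac\lambda2|D|^2+C|X-\bar x|^2(1+|\bar v|^2)\Big]dt+d(\text{local martingale}).
\end{equation}
Since $X$ is bounded, this excludes explosion.

\emph{Tracking.} Put $\Delta(t)=\E\sup_{s\le t}|X_s-\xi_s|^2$, which is bounded. For $t\in T_k$, the H\"older bound gives $|X_t-\bar x_t|\le|X_{t_k}-\xi_{t_k}|+Ch^\alpha$. The variable $X_{t_k}$ is determined by the earlier blocks, so it is independent of $\bar v_t$. Hence, by \eqref{marg},
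\[
\E\big[|X_t-\bar x_t|^2(1+|\bar v_t|^2)\big]\le C(1+c_t)\big(\Delta(t_k)+h^{2\alpha}\big).
\]
Use the integrating factor $e^{\lambda t/(2\delta)}$ in \eqref{ito}, localize, and apply Fatou's lemma. For $t\in T_k$, and also for the left limit at $t_{k+1}$, we get
\begin{equation}\label{block}
\E|D_t|^2\le e^{-\lambda(t-t_k)/(2\delta)}\,\E|D_{t_k}|^2+C(1+c_{t_k})\big(\Delta(t_k)+h^{2\alpha}\big).
\end{equation}
The jumps of $D$ are those of $-\bar Y$, and their second moments are at most $C_h$. By induction on $k$, $\E|D_{t_k}|^2\le C_h$. Integrating \eqref{block} and summing over the blocks gives
\begin{equation}\label{sum}
\int_0^t\E\big[|X_s-\bar x_s|^2+|D_s|^2\big]ds\le C_h\delta+Ch^{2\alpha}+C\int_0^t(1+c_s)\Delta(s)\,ds.
\end{equation}
Now $|\dot A-\dot{\bar A}|\le L(|X-\bar x|+|D|)$. Combining this with \eqref{lip}, \eqref{refclose} and \eqref{sum}, we obtain, uniformly in $t$,
\[
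\Delta(t)\le o(1)+C\int_0^t(1+c_s)\Delta(s)\,ds.
\]
The integral $\int_0^Tc_s\,ds$ is bounded in $h$, so Gronwall's inequality gives $\Delta(T)=o(1)$. The left side of \eqref{sum} is then $o(1)$. Thus $\E\|A-\bar A\|_\infty=o(1)$, which proves the first claim.

\emph{The cost.} By \eqref{feedback},
\[
|v-\bar v|\le C\min\{1,|X-\bar x|+|D|\}\,|\bar v|+C|D|.
\]
Split according to whether $|\bar v|^2\le R$. By \eqref{marg} and \eqref{sum}, for each large $R$,
\[
\E\int_0^T|v_t-\bar v_t|^2dt\le(1+R)\,o(1)+C\sup_{r\ge R}\frac r{\Theta(r)}\int_0^T\vartheta_{s(t)}\,dt.
\]
Letting $R\to\infty$ last shows that the left side is $o(1)$. In particular $v$ is a control, and by uniqueness $A=A^{\delta_j,\zeta_j,v}$. Since $\frac12\E\int_0^T|\bar v_t|^2dt\le\int_0^Tc_t\,dt\to J(a,\zeta)$, the second claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume $\alpha\ge\beta$. The proof has three steps. We use Varadhan's lemma and its converse, namely that a Laplace principle with a good rate function implies the LDP \cite[Section 1.2]{BD}.

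\medskip
\noindent\textbf{Step 1.} In this step the RP is frozen. Let $\delta_j\to0$, $\zeta_j\to\zeta$ and $F\in C(\cA)$. We first show, using only (A1)--(A3), that
\begin{equation}\label{upper}
\liminf_{j\to\infty}-\delta_j\log\E e^{-F(A^{\delta_j,\zeta_j})/\delta_j}\ge\min_{a\in\cA}\{F(a)+J(a,\zeta)\}.
\end{equation}
Pass to a subsequence along which the lower limit is attained and $\sum_j\delta_j<\infty$. On a fixed probability space, choose controls $v^j$ that are $\delta_j$-optimal in \eqref{rep}. Let $(A^j,X^j,Y^j)$ be the solutions of \eqref{ctrl}, and let $\Pi_j$ be the image of Lebesgue measure under $s\mapsto(s,Y^j_s,v^j_s)$.

We have $\E c(\Pi_j)\le2\|F\|_\infty+\delta_j$. It\^o's formula, \eqref{lyap} and localization give
\[
\lambda\,\E\int|y|^2d\Pi_j\le\delta_j|Y^j_0|^2+C(1+\E c(\Pi_j))\le C.
\]
It\^o's formula also gives
\[
\int_{\{s\le t\}}\cL^v_{X^j_s}\phi_i(y)\,d\Pi_j=\delta_j\big(\phi_i(Y^j_t)-\phi_i(Y^j_0)\big)-\sqrt{\delta_j}\int_0^t\langle\nabla\phi_i(Y^j_s),\sigma_2(X^j_s,Y^j_s)\,dw_s\rangle.
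\]
The supremum over $t$ of the right side has second moment $O(\delta_j)$. So it tends to zero almost surely, for all $i$.

Fix $\kappa>0$. Almost surely,
\[
\liminf_{j\to\infty}\Big[F(A^j)+c(\Pi_j)+\kappa\int|y|^2d\Pi_j\Big]\ge\min_{a\in\cA}\{F(a)+J(a,\zeta)\}.
\]
Indeed, at a sample point where the left side is finite, take a subsequence that attains it and along which $A^j$ converges in $\cA$. The second moments of $\Pi_j$ are bounded along this subsequence, so Lemma \ref{closure} applies. Fatou's lemma now gives \eqref{upper} up to an error $C\kappa$, and we let $\kappa\to0$.

Suppose in addition that (A5) holds, and let $J(a,\zeta)<\infty$. Insert the control of Lemma \ref{track} into \eqref{rep}, and let $j\to\infty$ and then $h\to0$. The upper limit of the left side of \eqref{rep} is then at most $F(a)+J(a,\zeta)$. Hence
\begin{equation}\label{quenched}
\lim_{j\to\infty}-\delta_j\log\E e^{-F(A^{\delta_j,\zeta_j})/\delta_j}=\min_{a\in\cA}\{F(a)+J(a,\zeta)\}.
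\end{equation}
In particular, $A^{\delta_j,\zeta_j}$ satisfies the LDP with speed $1/\delta_j$ and rate function $J(\cdot,\zeta)$.

\medskip
\noindent\textbf{Step 2.} We pass to the speed of each regime. Put $r=\delta$ in case (iii), and $r=\eps$ in the other cases. We exhibit a lower semicontinuous function $\mathcal J:\cA\times\cZ\to[0,\infty]$ such that, whenever $\eps_j\to0$, $\zeta_j\to\zeta$ and $F\in C(\cA)$,
\begin{equation}\label{regime}
\lim_{j\to\infty}-r_j\log\E e^{-F(A^{\delta_j,\zeta_j})/r_j}=\min_{a\in\cA}\{F(a)+\mathcal J(a,\zeta)\}.
\end{equation}

\emph{Cases (ii) and (iii).} In case (iii) take $\mathcal J=J$. In case (ii) take $\mathcal J=J/\gamma$, apply \eqref{quenched} to $\gamma F$, and note that $(\delta_j/\eps_j)F\to\gamma F$ uniformly.

\emph{Case (i).} Taking $F=0$ in \eqref{upper} shows that $J(\cdot,\zeta)$ has a zero. If $\ell(x,p)=0$, a minimizing measure is concentrated on $\{v=0\}$. By Lemma \ref{stat}(iii) and uniqueness in law, its first marginal is invariant for the frozen equation. So $p=\bar f_1(x)$ by (A4). Thus every zero of $J(\cdot,\zeta)$ solves $\dot a_t=\bar f_1(\Phi_t(a,\zeta))$. By (A4), \eqref{lip} and Gronwall's inequality, this equation has at most one solution. Call it $\bar a$.

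Given $\eta>0$, apply \eqref{upper} to $a\mapsto(\eta-\|a-\bar a\|_\infty)^+$. The minimum on the right is then a positive number $2b$. Hence, for large $j$,
\[
\Pb\big(\|A^{\delta_j,\zeta_j}-\bar a\|_\infty\ge\eta\big)\le e^{-b/\delta_j}.
\]
Since $\eps_j/\delta_j\to\infty$, the limit in \eqref{regime} equals $F(\bar a)$. So we take $\mathcal J=0$ on the closed set $\{J=0\}$, and $\mathcal J=\infty$ elsewhere.

\emph{Case (iv).} Let $\mathcal R$ be the set of pairs $(a,\zeta)$ with $\dot a_t\in\mathcal K(\Phi_t(a,\zeta))$ almost everywhere. Take $\mathcal J=0$ on $\mathcal R$ and $\mathcal J=\infty$ elsewhere. The set $\mathcal R$ is closed, because it is described by the inequalities
\[
\langle\theta,a_{s,t}\rangle\le\int_s^t\sup_y\langle\theta,f_1(\Phi_\tau(a,\zeta),y)\rangle\,d\tau,\qquad s<t,\ \theta\in\R^m.
\]
Since $(A^{\delta_j,\zeta_j},\zeta_j)\in\mathcal R$ and $\cA$ is compact, the lower limit in \eqref{regime} is at least the right side.

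If $J(a',\zeta)<\infty$, then by Step 1 the probability that $A^{\delta_j,\zeta_j}$ lies in a given neighbourhood of $a'$ is at least $e^{-C/\delta_j}$ for large $j$. As $\eps_j/\delta_j\to0$, the upper limit in \eqref{regime} is at most $F(a')$. It remains to approximate each $a$ with $(a,\zeta)\in\mathcal R$ by such paths $a'$.

Let $\xi=\Phi(a,\zeta)$ and $t_k=kh$. The set $\mathcal K(x)$ is convex, and it is Lipschitz in $x$ for the Hausdorff distance. Hence $h^{-1}a_{t_k,t_{k+1}}$ lies within $Ch^\alpha$ of a finite convex combination of vectors $f_1(\xi_{t_k},y)$. Divide each block in the corresponding proportions. This gives a step function $\bar y_t$ for which $\bar a=\int_0^\cdot f_1(\xi_s,\bar y_s)\,ds$ satisfies $\|\bar a-a\|_\infty\le Ch^\alpha$.

Take a smooth function $\varphi$, supported in the ball of radius $h$, with $\int\varphi^2=1$. Put $\varrho_t(y)=\varphi(y-\bar y_t)^2$. By \eqref{lip} and Picard iteration there is $a'\in\cA$ with
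\[
\dot a'_t=\int f_1(\xi'_t,y)\varrho_t(y)\,dy,\qquad\xi'=\Phi(a',\zeta).
\]
Then $|\dot a'-\dot{\bar a}|\le L(|\xi'-\xi|+h)$, so
\[
|\xi'_t-\xi_t|\le\|\Phi(\bar a,\zeta)-\xi\|_\infty+C\int_0^t(|\xi'_s-\xi_s|+h)\,ds.
\]
By Gronwall's inequality and the continuity of $\Phi$, $a'\to a$ as $h\to0$.

To bound the cost, let $\Sigma=\sigma_2\sigma_2^*\ge\lambda\,{\rm Id}$. With all coefficients evaluated at $(\xi'_t,y)$, define on $\{\varrho_t>0\}$
\[
v_t(y)=\sigma_2^*\Sigma^{-1}\Big(\frac{{\rm div}_y(\Sigma\varrho_t)}{2\varrho_t}-f_2\Big).
\]
Integration by parts shows that the image of $\varrho_t(y)\,dy$ under $y\mapsto(y,v_t(y))$ belongs to $\cM_{\xi'_t}$. Its cost is at most $C_h(1+\int|\nabla\varphi|^2)$, uniformly in $t$. Thus $J(a',\zeta)<\infty$, and \eqref{regime} is proved.

\medskip
\noindent\textbf{Step 3.} We integrate over the RP. The family $\zeta^\eps$ satisfies the LDP in $\cZ$ with speed $1/r$ and a good rate function $I_{\cZ}$. When $r=\eps$, Proposition \ref{schilder} gives $I_{\cZ}(x_0,y_0,\mathbf u)=\frac12\|u\|_{\cH}^2$, with $I_{\cZ}=\infty$ elsewhere. In case (iii), the same proposition and $\eps/\delta\to0$ show that $I_{\cZ}$ vanishes at the point with $u=0$ and is infinite elsewhere. Convergent initial points give the same $I_{\cZ}$.

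For bounded continuous $F$ on $\cA\times\cZ$, put
\[
F_\eps(\zeta)=-r\log\E e^{-F(A^{\delta,\zeta},\zeta)/r},\qquad F_0(\zeta)=\min_{a\in\cA}\{F(a,\zeta)+\mathcal J(a,\zeta)\}.
\]
If $\zeta_j\to\zeta$, then $F(\cdot,\zeta_j)\to F(\cdot,\zeta)$ uniformly on $\cA$. So \eqref{regime} gives $F_{\eps_j}(\zeta_j)\to F_0(\zeta)$ whenever $\eps_j\to0$. A diagonal argument shows that $F_0$ is continuous. Both $F_\eps$ and $F_0$ are bounded by $\|F\|_\infty$.

Let $\eta>0$. The compact set $\{I_{\cZ}\le2\|F\|_\infty+1\}$ has an open neighbourhood $O$ on which $|F_\eps-F_0|\le\eta$ for all small $\eps$. Otherwise we could find $\eps_j\to0$ and a convergent sequence $\zeta_j$ contradicting the convergence just proved. For small $\eps$ we also have $\Pb(\zeta^\eps\notin O)\le e^{-(2\|F\|_\infty+1/2)/r}$. So this event contributes negligibly to both $\E e^{-F_\eps(\zeta^\eps)/r}$ and $\E e^{-F_0(\zeta^\eps)/r}$. By the independence of $\zeta^\eps$ and $w$, and by Varadhan's lemma,
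\begin{align*}
\lim_{\eps\to0}-r\log\E e^{-F(A^{\delta,\zeta^\eps},\zeta^\eps)/r}&=\lim_{\eps\to0}-r\log\E e^{-F_\eps(\zeta^\eps)/r}\\
&=\inf_{a,\zeta}\{F(a,\zeta)+\mathcal J(a,\zeta)+I_{\cZ}(\zeta)\}.
\end{align*}
The function $\mathcal J+I_{\cZ}$ is lower semicontinuous. It has compact sublevel sets because $\cA$ is compact. Hence $(A^{\delta,\zeta^\eps},\zeta^\eps)$ satisfies the LDP with this rate function.

Finally, $X^{\eps,\delta}=\Phi(A^{\delta,\zeta^\eps},\zeta^\eps)$, and $\Phi$ is continuous into $\mathcal C^\alpha\subset\mathcal C^\beta$. The contraction principle gives the rate functions $I_0$, $I_\gamma$, $\hat I$ and $I_\infty$ in the four cases. \qed

\section{Proof of Theorem \ref{counter}}

In the example, the noise vanishes at one point. Whether the fast component ever leaves that point depends on $\delta$. We use three smooth functions with bounded derivatives.
\begin{itemize}
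\item $\chi$ is bounded, $0\le\chi'\le1$, and $\chi(y)=y$ on $[-2,2]$.
\item $\psi\ge0$ is not identically zero, is supported in $[1/4,1/2]$, and satisfies $|\psi'|\le1/2$.
\item $g(x)=e^{-1/x}\theta(\log_2x)$ for $x>0$, and $g(x)=0$ for $x\le0$. Here $\theta:\R\to[0,1]$ is smooth and $4$-periodic, equal to $0$ on $[-1,0]$ and to $1$ on $[1,2]$.
\end{itemize}
Take $m=n=2$, $e=1$, $\sigma_1=0$, initial points $(0,0)$ and $(1,0)$ for $X$ and $Y$, and
\[
f_1=\big(\chi(y_1),\chi(y_2)\big),\qquad f_2=\big(-y_1,\,-y_2+g(x_1)\psi(y_1)\big),\qquad\sigma_2=\big(0,\chi(y_2)\big)^*.
\]
Conditions (A1)--(A3) hold. With $z=y-y'$, the left side of \eqref{mono} is at most $-2|z|^2+|z_1||z_2|+|z_2|^2\le-|z|^2/2$. So we are in the monotone case.

Consider \eqref{ctrl} with a constant control $v\equiv\kappa\ge0$. The first coordinates are $Y^{(1)}_t=e^{-t/\delta}$ and $X^{(1)}_t=\delta(1-e^{-t/\delta})$. The process $U_\tau=Y^{(2)}_{\delta\tau}$ solves
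\[
dU=\big(-U+k(\tau)+\kappa\chi(U)\big)d\tau+\chi(U)\,d\tilde w,\qquad U_0=0,
\]
where $\tilde w$ is a Brownian motion and $k(\tau)=g(\delta(1-e^{-\tau}))\,\psi(e^{-\tau})$. The function $k$ is supported in $[0,2]$, and it involves only the values of $g$ on $[\delta/2,\delta]$.

Let first $\delta=2^{-4j}$ and $\kappa=0$. Then $k=0$, so $U=0$ and the uncontrolled process satisfies $X^{(2)}_T=0$.

Now let $\delta=2^{-4j+2}$ and $\kappa=6+8/T$. Then $\int_0^2k\ge C^{-1}e^{-2/\delta}$. Put $q_\tau=\chi(U_\tau)/U_\tau\in(0,1]$, with $q_\tau=1$ when $U_\tau=0$. Variation of constants gives
\[
U_\tau=\int_0^\tau k(s)e^{\Gamma_\tau-\Gamma_s}ds,\qquad\Gamma_\tau=\int_0^\tau\Big(\kappa q_s-1-\frac{q_s^2}2\Big)ds+\int_0^\tau q_s\,d\tilde w_s.
\]
So $U\ge0$, and $q_s=1$ when $U_s\le2$. The equation for $U$ also gives $\E U_\tau\le\|k\|_\infty+\kappa\|\chi\|_\infty\le C$. Apply Jensen's inequality, first under $\Pb$ and then under the probability measure proportional to $k(s)\,ds$. For small $\delta$ we get
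\[
C\ge\E\log U_{T/\delta}\ge\log\int_0^2k-\frac{3T}{2\delta}+\kappa\int_2^{T/\delta}\Pb(U_s\le2)\,ds.
\]
By the choice of $\kappa$, it follows that $\delta\int_2^{T/\delta}\Pb(U_s\le2)\,ds\le T/4+O(\delta)$. So, for large $j$, the controlled process satisfies
\[
\E X^{(2)}_T=\delta\int_0^{T/\delta}\E\chi(U_s)\,ds\ge\frac{3T}2-O(\delta)\ge T.
\]
Apply \eqref{rep} with $F(a)=-\kappa^2a^{(2)}_T$. For the uncontrolled process it yields
\[
\delta\log\E\exp\big(\kappa^2X^{(2)}_T/\delta\big)\ge\kappa^2T-\tfrac12\kappa^2T>0.
\]
Along $\delta=2^{-4j}$ the left side is zero. Hence it has no limit as $\delta\to0$.

Here $X$ takes values in $\cA$, which is compact in $\mathcal C^\beta$. By Varadhan's lemma, an LDP with speed $1/\delta$ would force this limit to exist. For $\delta=\gamma\eps$, an LDP with speed $1/\eps$ is equivalent to one with speed $1/\delta$, so none exists. Since $\sigma_1=0$, the example also shows that (A5) cannot be dropped from Theorem \ref{main}(iii). \qed

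\end{document}
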